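\documentclass[11pt,oneside,reqno]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{corollary}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsubsection]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[subsubsection]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\bbA}{\mathbb A}
\newcommand{\bbC}{\mathbb C}
\newcommand{\bbD}{\mathbb D}
\newcommand{\bbE}{\mathbb E}
\newcommand{\bbH}{\mathbb H}
\newcommand{\bbK}{\mathbb K}
\newcommand{\bbQ}{\mathbb Q}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbV}{\mathbb V}
\newcommand{\bfk}{\mathbf k}
\newcommand{\bfv}{\mathbf v}
\newcommand{\bfx}{\mathbf x}
\newcommand{\bfy}{\mathbf y}
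\newcommand{\bftau}{\boldsymbol\tau}
\newcommand{\calW}{\mathcal W}
\newcommand{\Her}{\mathrm{Her}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\um}{\underline m}
\newcommand{\un}{\underline n}
\newcommand{\uw}{\underline w}
\newcommand{\phio}{\varphi^{\mathtt o}}
\newcommand{\nuo}{\nu^{\mathtt o}}
\newcommand{\go}{\mathfrak g^{\mathtt o}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator*{\CT}{CT}

\title[The archimedean arithmetic Siegel--Weil formula]{Gaussian integrals and the archimedean arithmetic Siegel--Weil formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Garcia and Sankaran that expresses local archimedean heights of special cycles, on compact Shimura varieties of type $\mathrm O(p,2)$ and $\mathrm U(p,1)$, through derivatives of Siegel Eisenstein series. The proof covers every codimension and every Fourier coefficient, and gives the explicit constant. Wick's formula replaces the analysis of $K$-types, a contour shift replaces the theory of confluent hypergeometric functions, and an exact identity reduces the degenerate coefficients to the non-degenerate ones.
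\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Kudla's program \cite{KuCD} predicts that the heights of special cycles on orthogonal and unitary Shimura varieties are Fourier coefficients of derivatives of Siegel Eisenstein series. For compact Shimura varieties of type $\mathrm O(p,2)$ and $\mathrm U(p,1)$, the archimedean part of this prediction is the main theorem of Garcia and Sankaran \cite{GS}.

We prove their theorem again, in the same generality, by a much shorter argument. We keep their plan: the Siegel--Weil formula turns the height into the integral of a derivative along a ray, and one then finds the boundary term at infinity. The simplification lies in how these two steps are carried out.

\subsection{Main result}

Let $F$ be a totally real field of degree $d$. In the \emph{orthogonal case}, $\bbV$ is a quadratic space over $F$, and $\sigma_1,\dots,\sigma_d$ are the real embeddings of $F$. In the \emph{unitary case}, $\bbV$ is a hermitian space over a CM extension $E/F$, and $\sigma_1,\dots,\sigma_d$ form a CM type. We assume that $\bbV$ is anisotropic of dimension $m$, has signature $(p,2)$ (resp.\ $(p,1)$) at $\sigma_1$ with $p\ge1$, and is positive definite at $\sigma_2,\dots,\sigma_d$.

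Let $\mathcal X_K$ be the Shimura variety of level $K$ for $\mathrm{GSpin}(\bbV)$ (resp.\ $\mathrm U(\bbV)$), regarded over $\bbQ$. Let $\Omega$ be the Chern form of the tautological line bundle, and $\Vol$ the integral of $\Omega^p$ over the fibre at $\sigma_1$. Fix $1\le r\le p+1$ and put
\[
s_0=\frac{p+1-r}{2},\qquad \kappa_0=\begin{cases}1,&s_0>0,\\ 2,&s_0=0.\end{cases}
\]
A Schwartz function $\varphi_f\in\mathcal S(\bbV(\bbA_f)^r)^K$ determines a standard section $\Phi_f$, and hence a genus $r$ Eisenstein series of scalar weight,
\[
E(\bftau,\Phi_f,s)=\sum_T E_T(\bftau,\Phi_f,s)=\sum_T C_T(\bfy,s)\,q^T,\qquad \bftau=\bfx+i\bfy .
\]
Here $T$ runs over symmetric matrices over $F$ (resp.\ hermitian matrices over $E$) of size $r$. For each $T$ there are also a special cycle $Z(T,\varphi_f)$ and the current $\mathfrak g(T,\bfy,\varphi_f)$ of Garcia and Sankaran. The definitions are recalled in Section \ref{sec:global}. A prime on a function of $s$ denotes $d/ds$.

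\begin{theorem}[{\cite[Theorems 1.1.2 and 5.3.1]{GS}}]\label{thm:main}
For every $T$,
\[
\frac{(-1)^r\kappa_0}{2\Vol}\int_{[\mathcal X_K(\bbC)]}\mathfrak g(T,\bfy,\varphi_f)\wedge\Omega^{p+1-r}\;q^T
=E'_T(\bftau,\Phi_f,s_0)-\kappa(T,\Phi_f)\,q^T,
\]
where $\kappa(T,\Phi_f)$ is the explicit constant of Definition \ref{def:kappa}.
\end{theorem}

Remark \ref{rem:compare} matches our formula for $\kappa(T,\Phi_f)$ with the one in \cite{GS}. The proof has three parts.

First, the derivative of $C'_T(\bfy,s_0)$ in \emph{every} direction of $\bfy$ is the integral of an explicit form over the Shimura variety (Proposition \ref{prop:de}). The local identity behind this is one Gaussian integral. Wick's formula evaluates it as a minor of the Cayley transform, and Cramer's rule recognizes the minor. This replaces the highest weight computations and multiplicity one theorems in \cite[\S\S2.5, 3.1, 3.2, 3.4]{GS}.

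Second, we find the limit at infinity of a non-degenerate Whittaker function (Proposition \ref{prop:whittaker}). After a shift of contour in the defining integral, the limit is Siegel's gamma integral, whatever the signature of $T$. This replaces the separate treatments of definite and indefinite $T$ in \cite[\S3.3]{GS}, both of which rest on Shimura's theory \cite{Sh}.

Third, let $T$ be degenerate. Since $\bbV$ is anisotropic, the first part shows that $C'_T(\bfy,s_0)$ is exactly logarithmic in the degenerate directions of $\bfy$ (Corollary \ref{cor:log}). The contribution of each Bruhat cell is homogeneous in these directions. Comparing exponents, we may discard all but one or two cells without estimating them. This replaces the auxiliary intertwining operators and the Eisenstein series on general linear groups in \cite[\S5.2]{GS}.

We take only definitions from \cite{GS}. Their Green equation and star product formula \cite[Theorem 1.1.1]{GS} are neither used nor reproved. Apart from the formulas for the Weil representation, we quote the gamma integral \eqref{eq:gamma}, the Kudla--Millson duality \eqref{eq:KM}, and the facts (A)--(C) on Eisenstein series in \S\ref{ss:eis}, which include the classical Siegel--Weil formula. All of these are also used in \cite{GS}.

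Cases of Theorem \ref{thm:main} on Shimura curves are due to Kudla \cite{KuCD} and Kudla--Rapoport--Yang \cite{KRY1,KRY2}. Versions with star products, for non-degenerate $T$ and $r=p+1$, were proved by Liu \cite{Liu1} and Bruinier--Yang \cite{BY}. Chen \cite{Ch} obtains further unitary cases, including corank one, by a limiting argument. The recent extensions to general weights on Shimura curves \cite{Liu2} and to a product of modular curves \cite{CZ} follow the strategy of \cite{GS}. We know of no proof of the full theorem other than the original one.

Several of our tools are borrowed. Passing from the derivative of one Eisenstein series to the value of another by a lowering operator is the method of \cite{KuB} in genus one and of \cite{GS} in general. Gaussian integrals with coefficients in differential forms belong to the Mathai--Quillen formalism \cite{MQ}, where Wick's formula has been used by Lakos \cite{La}. Shimura \cite{Sh} uses the operator $\Delta$ of Section \ref{sec:whittaker} to continue a different integral. The unfolding in Lemma \ref{lem:cells} is that of Kudla and Rallis \cite[Lemma 2.4]{KR1}, and its exponents and two extreme terms appear in \cite[\S5.2]{GS}.

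\subsection{Notation and conventions}

Put $(\bfk,\bbK,\iota)=(F,\bbR,1)$ in the orthogonal case and $(E,\bbC,2)$ in the unitary case. We write $a^*$ for the conjugate transpose, $\Her_n$ for the matrices of size $n$ with $x^*=x$, and $e_{jj}$ for the diagonal matrix units. Forms $Q$ are conjugate-linear in the first variable, so that the moment matrix $T(\bfv)=\frac12(Q(v_j,v_{j'}))$ satisfies $T(\bfv a)=a^*T(\bfv)a$. Throughout,
\begin{gather*}
l=\frac{\iota m}{2}=1+\frac{\iota p}{2},\qquad b=\frac{\iota}{2}(s-s_0),\qquad \mu_n=1+\frac{\iota(n-1)}{2},\\
\Gamma_n(\alpha)=\pi^{\iota n(n-1)/4}\prod_{j=0}^{n-1}\Gamma(\alpha-\iota j/2).
\end{gather*}
Let $\psi$ be the standard additive character, equal to $e^{2\pi ix}$ at real places. Measures on $\Her_n$ are self-dual for $\psi(\tr xx')$. On $\Her_n(\bbK)$ the map $x\mapsto axa^*$ has Jacobian $|\det a|^{2\mu_n}$. For $w=y-ix$ with $x,y$ hermitian we write $\re w=y$. On the tube $\re w>0$, powers of $\det w$ are defined by the logarithm that is real for $x=0$.

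We write $\det'$ for the product of the non-zero eigenvalues and $\CT$ for the constant term of a Laurent series. Numbered references to \cite{GS} are to the arXiv version of August 2018.

\section{Gaussian integrals on hermitian symmetric domains}

In this section we recall the forms from which $\mathfrak g(T,\bfy,\varphi_f)$ is built, and compute their images in the degenerate principal series.

\subsection{The forms $\varphi$ and $\nu$}

\subsubsection{}
Let $(V,Q)$ be a space over $\bbK$ of signature $(p,2/\iota)$. Let $\bbD$ be the domain of oriented negative planes (resp.\ negative lines) in $V$, and $\mathcal E$ its tautological line bundle. For $v\in V$ and $z\in\bbD$ put $R(v)=R(v,z)=-Q(v_z,v_z)$, where $v_z$ is the projection of $v$ to $z$. The metric is scaled so that $R(v)$ is the squared norm of the section $s_v=Q(v,\cdot)$ of $\mathcal E^\vee$. Define
\[
\phio(v)=e^{-2\pi R(v)}\Big(i\,\frac{\partial R(v)\wedge\bar\partial R(v)}{R(v)}-\Omega\Big).
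\]
This form is smooth, since the fraction equals $\nabla s_v\wedge\overline{\nabla s_v}$ in a unitary frame. For $\bfv=(v_1,\dots,v_r)\in V^r$ put
\begin{equation}\label{eq:forms}
\phio(\bfv)=\bigwedge_{j}\phio(v_j),\qquad
\nuo_j(\bfv)=e^{-2\pi R(v_j)}\bigwedge_{j'\ne j}\phio(v_{j'}),\qquad
\nuo=\sum_{j=1}^r\nuo_j .
\end{equation}
The majorant $Q_z(\bfv)=2\tr T(\bfv)+2\sum_jR(v_j,z)$ is positive definite on $V^r$.

\begin{remark}
In \cite{GS} these forms are introduced as the components of degree $2r$ and $2r-2$ of the normalized supertraces $\tr_{\mathrm s}(e^{\nabla_\bfv^2})$ and $\tr_{\mathrm s}(Ne^{\nabla_\bfv^2})$ on the Koszul complex of $(s_{v_1},\dots,s_{v_r})$. Formula \eqref{eq:forms} is that definition written out. For $r=1$ the curvature is the scalar $-2\pi R(v)$ plus terms of positive degree, and expanding the exponential gives the lowest components $\phio(v)$ and $e^{-2\pi R(v)}$; see \cite[\S3]{Ga}. In general the complex is a tensor product, the supertrace is multiplicative, and the number operator $N$ is additive. The form $e^{-2\pi\tr T(\bfv)}\phio(\bfv)$ is the Kudla--Millson form.
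\end{remark}

\subsubsection{}
Fix $z_0\in\bbD$, write $V=V^+\oplus V^-$ with $V^-=z_0$, and identify $V^+$ isometrically with $\bbK^p$. Holomorphic coordinates $z\in\bbC^p$ centred at $z_0$, and a frame of $\mathcal E$, are given as follows. In the unitary case take $e(z)=z+e_0$, where $e_0\in V^-$ and $Q(e_0,e_0)=-1$. In the orthogonal case take $e(z)=z+e_0+\frac14(\sum z_\alpha^2)\bar e_0$, where $e_0\in V^-\otimes\bbC$ is isotropic, represents $z_0$, and satisfies $Q(e_0,\bar e_0)=-2$. In both cases
\[
R(v,z)=\frac{\big|Q(v,e_0)+\sum_\alpha\bar v_\alpha z_\alpha+O(|z|^2)\big|^2}{1-\frac\iota2|z|^2+O(|z|^4)},
\]
where the $v_\alpha$ are the $V^+$-coordinates of $v$, and the denominator is proportional to $\|e(z)\|^2$. Hence at $z_0$ we have
\begin{equation}\label{eq:basepoint}
\Omega=\frac{i\iota}{4\pi}\sum_\alpha dz_\alpha\wedge d\bar z_\alpha,\qquad
\phio(v)=e^{-2\pi R(v)}(i\theta_v\wedge\bar\theta_v-\Omega),\qquad
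\theta_v=\sum_\alpha\bar v_\alpha\,dz_\alpha .
\end{equation}

Define $\tilde\nu_j\in\mathcal S(V^r)$, and $\tilde\varphi\in\mathcal S(V^r)$ when $r\le p$, by the following identities at $z_0$:
\[
e^{-2\pi\tr T(\bfv)}\nuo_j(\bfv)\wedge\Omega^{p+1-r}=\tilde\nu_j(\bfv)\,\Omega^p,\qquad
e^{-2\pi\tr T(\bfv)}\phio(\bfv)\wedge\Omega^{p-r}=\tilde\varphi(\bfv)\,\Omega^p .
\]
Each is a polynomial times $e^{-\pi Q_{z_0}(\bfv)}$ and is invariant under the stabilizer of $z_0$. At $hz_0$ the same identities hold with $h^{-1}\bfv$ on the right. Note that $\tilde\nu_j(0)=(-1)^{r-1}$ and $\tilde\varphi(0)=(-1)^r$.

\begin{lemma}\label{lem:wick}
Let $x\in\Her_r(\bbK)$ and $U=(1+ix)(1-ix)^{-1}$. For $J\subset\{1,\dots,r\}$ let $U_J$ be the corresponding principal submatrix. Then, at $z_0$ and with $\theta_j=\theta_{v_j}$,
\[
\int_{V^r}e^{-\pi Q_{z_0}(\bfv)+2\pi i\tr xT(\bfv)}\bigwedge_{j\in J}(i\theta_j\wedge\bar\theta_j-\Omega)\,d\bfv
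=\det(1-ix)^{-l}\,\frac{\det U_J}{\det U}\,\Omega^{|J|}.
\]
\end{lemma}

\begin{proof}
The exponential is a product of Gaussians, with matrix $1-ix$ in each coordinate of $V^+$ and $1+ix$ in each coordinate of $V^-$. Its total mass is
\[
\det(1-ix)^{-\iota p/2}\det(1+ix)^{-1}=\det(1-ix)^{-l}(\det U)^{-1}.
\]
Let $\bbE$ denote integration against this Gaussian divided by its mass, and put $M=2(1-ix)^{-1}=1+U$. Coordinates with different indices $\alpha$ are independent, and $\bbE[\bar v_{j,\alpha}v_{j',\alpha}]=\frac{\iota}{4\pi}M_{jj'}$. By \eqref{eq:basepoint} and $dz_\alpha\wedge dz_\alpha=0$,
\[
\bbE[i\theta_j\wedge\bar\theta_{j'}]=M_{jj'}\,\Omega,\qquad
\bbE[\theta_j\wedge\theta_{j'}]=\bbE[\bar\theta_j\wedge\bar\theta_{j'}]=0 .
\]
Wick's formula expresses the expectation of a product of linear functions as the sum, over all pairings, of the products of the expectations of the pairs. Here only pairings of the $\theta$'s with the $\bar\theta$'s contribute. These are indexed by permutations, and reordering the $1$-forms produces the sign of the permutation. Thus
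\[
\bbE\Big[\bigwedge_{j\in I}i\theta_j\wedge\bar\theta_j\Big]=\det(M_I)\,\Omega^{|I|}
\]
for every $I\subset J$. The lemma follows because $\sum_{I\subset J}(-1)^{|J|-|I|}\det M_I=\det (M-1)_J=\det U_J$.
\end{proof}

\subsection{Sections of the degenerate principal series}

\subsubsection{}
Let $G'_r=\mathrm{Mp}_{2r}(\bbR)$ (resp.\ $\mathrm U(r,r)$), with Siegel parabolic $P$. Let $\um(a)$, $\un(x)$ and $\uw_r$ be the standard elements above
\[
\begin{pmatrix}a&\\&(a^*)^{-1}\end{pmatrix},\qquad\begin{pmatrix}1&x\\&1\end{pmatrix},\qquad\begin{pmatrix}&1\\-1&\end{pmatrix}.
\]
For $n\le r$ we embed $G'_n$ in $G'_r$, and $\Her_n$ in $\Her_r$, using the last $n$ coordinates. For $\tau=x+iy$ in the upper half-space $\bbH_r$, write $y=aa^*$ with $\det a>0$ and put $g_\tau=\un(x)\um(a)$.

The Weil representation $\omega$ on $\mathcal S(V^r)$, for a fixed splitting character in the unitary case, satisfies
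\begin{equation}\label{eq:weil}
\omega(g_\tau)\phi(\bfv)=(\det y)^{l/2}e^{2\pi i\tr xT(\bfv)}\phi(\bfv a),\qquad
\omega(\uw_r^{-1})\phi(0)=\gamma_V\int_{V^r}\phi(\bfv)\,d\bfv,
\end{equation}
where $\gamma_V$ is a root of unity. The function $\lambda(\phi)(g)=\omega(g)\phi(0)$ lies in the member $I_r(s_0)$ of the degenerate principal series induced from $P$. Its standard extension to $I_r(s)$ is $\lambda(\phi)(g)\,(\det\im(g\cdot i))^b$.

The positive definite space of dimension $m$ gives the same $I_r(s)$, and its root of unity is $(-i)^{rl}$. Let $\varphi_+(\bfv)=e^{-2\pi\tr T(\bfv)}$ be its Gaussian. The standard extension $\Phi^l$ of $\lambda(\varphi_+)$ is the section of scalar weight $l$. Since
\[
(\det y)^{-l/2}\omega(g_\tau)\varphi_+(\bfv)=e^{2\pi i\tr\tau T(\bfv)},
\]
the function $(\det y)^{-l/2}\Phi^l(gg_\tau,s_0)$ is holomorphic in $\tau$ for every $g\in G'_r$. Integrating the Gaussian gives, for $n\le r$ and $\tau\in\bbH_n$,
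\begin{equation}\label{eq:bigcell}
\Phi^l(\uw_n^{-1}g_\tau,s)=(-i)^{nl}(\det y)^{l/2+b}\det(y-ix)^{-l-b}\det(y+ix)^{-b}.
\end{equation}

\subsubsection{}
At $\tau=x+iaa^*$ define the lowering operator
\[
L_{a,j}f=-2i\,\frac{\partial}{\partial\bar\zeta}\,f(\tau+\zeta\,ae_{jj}a^*)\Big|_{\zeta=0}.
\]
It kills holomorphic functions. On functions of $y$ alone it is the derivative in the direction $ae_{jj}a^*$. By the spectral theorem, these directions span $\Her_r(\bbK)$ as $j$ and $a$ vary with $aa^*=y$ and $\det a>0$.

\begin{proposition}\label{prop:local}
If $r\le p$, then $\lambda(\tilde\varphi)=(-1)^r\Phi^l(s_0)$. For all $r\le p+1$ and $g\in G'_r$, the standard extension $\Psi_j$ of $\lambda(\tilde\nu_j)$ satisfies
\begin{equation}\label{eq:lowering}
L_{a,j}\big[(\det y)^{-l/2}\Phi^l(gg_\tau,s)\big]=(-1)^{r-1}\,b\,(\det y)^{-l/2}\,\Psi_j(g\,\un(x)\um(a),s).
\end{equation}
\end{proposition}

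\begin{proof}
Let $h_j(g)$ be the value of $L_{1,j}\log\det\im(g\tau)$ at $\tau=i$. This function is left $P$-invariant, and $h_j(1)=1$. The bracket in \eqref{eq:lowering} is a holomorphic function times $(\det\im(g\tau))^b$, and $\un(x)\um(a)$ maps $i+\zeta e_{jj}$ to $\tau+\zeta ae_{jj}a^*$. So the left side of \eqref{eq:lowering} is $b(\det y)^{-l/2}$ times the value of $h_j\Phi^l(s)$ at $g\,\un(x)\um(a)$. It remains to prove
\[
\lambda(\tilde\varphi)=(-1)^r\Phi^l(s_0),\qquad \lambda(\tilde\nu_j)=(-1)^{r-1}h_j\Phi^l(s_0).
\]
In each equation both sides lie in $I_r(s_0)$ and have the same non-zero value at $1$. The big Bruhat cell is dense, so it suffices to show that they are proportional on the elements $g=\uw_r^{-1}\un(x)$.

At such $g$, the value $\Phi^l(g,s_0)$ is proportional to $\det(1-ix)^{-l}$, by \eqref{eq:bigcell}. From $\det\im(g\tau)=\det\im\tau\cdot|\det(\tau+x)|^{-2}$ we get
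\[
h_j(g)=1+2i\big((x-i)^{-1}\big)_{jj}=-(U^{-1})_{jj}.
\]
On the other hand, \eqref{eq:weil} and Lemma \ref{lem:wick} show that $\lambda(\tilde\varphi)(g)$ and $\lambda(\tilde\nu_j)(g)$ are proportional to $\det(1-ix)^{-l}\det U_J/\det U$, where $J$ is the whole set and the complement of $j$ respectively. The ratio $\det U_J/\det U$ is $1$ in the first case. By Cramer's rule it is $(U^{-1})_{jj}$ in the second.
\end{proof}

\section{Limits of archimedean Whittaker functions}\label{sec:whittaker}

This section contains the only asymptotic estimate that we need.

\subsection{The non-degenerate Whittaker integral}

Let $S\in\Her_n(\bbK)$ be non-degenerate. For $y>0$ and $\re b\gg0$ put
\[
\calW_S(y,b)=(\det y)^{-l/2}\int_{\Her_n(\bbK)}\Phi^l(\uw_n^{-1}g_{x+iy},s)\,e^{2\pi\tr S(y-ix)}\,dx .
\]
Put $\calW_S(\infty,b)=0$ if $S$ is not positive definite, and
\begin{equation}\label{eq:Winfty}
\calW_S(\infty,b)=\frac{(-2\pi i)^{nl}\,(\det S)^{l-\mu_n}}{2^{\iota n(n-1)/4}}\cdot\frac{\det(\pi S)^b}{\Gamma_n(l+b)}\qquad\text{if }S>0 .
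\end{equation}
We use the classical gamma integral \cite[(1.16)]{Sh}. For $\re w>0$ and $\re\alpha>\mu_n-1$, and with our measure, it reads
\begin{equation}\label{eq:gamma}
\int_{S>0}e^{-2\pi\tr Sw}(\det S)^{\alpha-\mu_n}\,dS=2^{\iota n(n-1)/4}\,\Gamma_n(\alpha)\det(2\pi w)^{-\alpha}.
\end{equation}

\begin{proposition}\label{prop:whittaker}
The function $\calW_S(y,b)$ is entire in $b$. For fixed $y$ and $t\ge1$,
\[
\calW_S(ty,b)=\calW_S(\infty,b)+O(t^{-1}),
\]
uniformly for $b$ in bounded sets.
\end{proposition}

\begin{proof}
The substitution $x\mapsto axa^*$ gives $\calW_S(taa^*,b)=|\det a|^{2(\mu_n-l-b)}\calW_{a^*Sa}(t1_n,b)$, and $\calW_S(\infty,b)$ obeys the same rule. So assume $y=1_n$. Put
\[
\epsilon=\frac1{2t},\qquad f_\epsilon(w)=\det(w)^{-l-b}\det(1-\epsilon w)^{-b}.
\]
By \eqref{eq:bigcell}, $\calW_S(t1_n,b)$ is $(-i)^{nl}2^{-nb}$ times the integral of $f_\epsilon(w)e^{2\pi\tr Sw}\,dx$ over $w=t-ix$. The integrand is holomorphic for $0<\re w<2t$, and decays like a high power of $\|x\|^{-1}$ when $\re b\gg0$. Cauchy's theorem, applied in the direction of the identity matrix, moves the contour to $w=1-ix$.

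Let $\Delta$ be the differential operator with constant coefficients such that $\Delta e^{\tr Aw}=\det(A)e^{\tr Aw}$ for all $A\in\Her_n(\bbK)$. Integrating by parts gives, for $\re b\gg0$ and any $N\ge0$,
\begin{equation}\label{eq:parts}
\calW_S(t1_n,b)=\frac{(-i)^{nl}2^{-nb}}{\det(-2\pi S)^N}\int(\Delta^Nf_\epsilon)(1-ix)\,e^{2\pi\tr S(1-ix)}\,dx .
\end{equation}

To estimate the integrand, let $w=1-ix$, $c=(1+x^2)^{1/4}$ and $D=(\det c)^2$. Note that $D\ge(1+\|x\|^2)^{1/2}$ for the operator norm. For small hermitian $\xi$,
\[
f_\epsilon(w+c\xi c)=f_\epsilon(w)\det(1+M_1\xi)^{-l-b}\det(1-M_2\xi)^{-b},
\]
where $M_1=c^2w^{-1}$ and $M_2=\epsilon c^2(1-\epsilon w)^{-1}$. Apply $\Delta^N$ in the variable $\xi$ at $\xi=0$. Since $\Delta_\xi=D\,\Delta_w$, we obtain
\[
(\Delta^Nf_\epsilon)(w)=D^{-N}f_\epsilon(w)\,P_N(b,M_1,M_2),
\]
where $P_N$ is a fixed polynomial in $b$ and the entries of $M_1,M_2$.

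Now let $0\le\epsilon\le\frac12$ and diagonalize $x$. We have $\|M_1\|=1$, and $\|M_2\|\le1$ because $\epsilon\le1-\epsilon$. Also $\|\partial_\epsilon M_2\|=\|c^2(1-\epsilon w)^{-2}\|\le4D$. The eigenvalues of $w$ and $1-\epsilon w$ have real part at least $\frac12$ and modulus at most $D$, so $f_\epsilon$ and $\partial_\epsilon f_\epsilon$ grow at most polynomially in $D$. For $b$ in a bounded set it follows that
\[
|\Delta^Nf_\epsilon(w)|+|\partial_\epsilon\Delta^Nf_\epsilon(w)|\le C_N\,D^{N_0-N},
\]
with $N_0$ independent of $N$.

Given any disc in the $b$-plane, take $N$ large. The right side of \eqref{eq:parts} is then holomorphic on that disc and uniformly Lipschitz in $\epsilon\in[0,\frac12]$. Its value at $\epsilon=0$ is the continuation of
\[
(-i)^{nl}2^{-nb}\int\det(1-ix)^{-l-b}e^{2\pi\tr S(1-ix)}\,dx .
\]
For $\re b\gg0$ this equals $\calW_S(\infty,b)$, by Fourier inversion of \eqref{eq:gamma}.
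\end{proof}

\section{Green forms and derivatives of Siegel Eisenstein series}\label{sec:global}

We now define the two sides of Theorem \ref{thm:main} and state the classical results that we quote. In \S\ref{ss:de} we combine them with Proposition \ref{prop:local} to differentiate $C'_T(\bfy,s_0)$ in $\bfy$.

\subsection{Green forms for special cycles}

\subsubsection{}
For $1\le k\le d$ let $\bbV[k]$ be the space with the same finite localizations as $\bbV$, signature $(p,2/\iota)$ at $\sigma_k$, and positive definite at the other archimedean places. It is anisotropic. Let $H_k=\mathrm{GSpin}(\bbV[k])$ (resp.\ $\mathrm U(\bbV[k])$), and consider the compact Shimura variety
\[
X_k=H_k(F)\backslash\bbD\times H_k(\bbA_f)/K .
\]
The complex fibres of $\mathcal X_K$ are the $X_k$. In the unitary case each occurs twice, at $\sigma_k$ and $\bar\sigma_k$, with the same contribution. Thus $\int_{[\mathcal X_K(\bbC)]}$ means $\iota\sum_k\int_{X_k}$. All the $X_k$ have volume $\Vol$, since they are conjugate varieties and $\Omega$ represents a fixed rational multiple of the canonical class.

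For a current $\eta$ of type $(r-1,r-1)$ on $X_k$ put
\[
\langle\eta\rangle_k=\frac{(-1)^r\iota\kappa_0}{2\Vol}\int_{X_k}\eta\wedge\Omega^{p+1-r}.
\]
Integrals are taken in the orbifold sense. These ratios do not change when $K$ shrinks, so we may assume that $K$ is neat.

\subsubsection{}
Let $T\in\Her_r(\bfk)$ have rank $n$. On the component of $X_k$ indexed by $h\in H_k(\bbA_f)$, the cycle $Z(T,\varphi_f)$ is the image of the loci $\{z: z\perp\sigma_k(\bfv)\}$, for $\bfv\in\bbV[k]^r$ with $T(\bfv)=T$, weighted by $\varphi_f(h^{-1}\bfv)$; see \cite{KuA}. It has codimension $n$, and is empty unless $T$ is totally positive semidefinite.

Kudla and Millson \cite{KM} prove that, for non-degenerate $S\in\Her_n(\bfk)$ with $n\le p$ and $\phi_f\in\mathcal S(\bbV(\bbA_f)^n)^K$, there is an equality of cohomology classes on $X_k$:
\begin{equation}\label{eq:KM}
\Big[\sum_{T(\bfv)=S}\phi_f(h^{-1}\bfv)\,\phio(\sigma_k(\bfv))\Big]=\big[\delta_{Z(S,\phi_f)}\big].
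\end{equation}
For $n=0$ both sides are the constant $\phi_f(0)$.

\subsubsection{}
Let $\bfy=(y_k)$, where $y_k=a_ka_k^*$ and $\det a_k>0$. Define forms on $X_k$ by
\begin{align*}
\nu_j(T,a)&=\sum_{\bfv\in\bbV[k]^r,\ T(\bfv)=T}\varphi_f(h^{-1}\bfv)\,\nuo_j(\sigma_k(\bfv)a),\\
\go(T,\bfy,\varphi_f;\rho)&=\sum_{j=1}^r\int_1^\infty\nu_j(T,t^{1/2}a_k)\,\frac{dt}{t^{\rho+1}} .
\end{align*}
For $t\ge1$ and fixed $T(\bfv)$, \eqref{eq:basepoint} bounds $\nuo_j(t^{1/2}\bfv)$ by a constant times $t^{r-1}(1+Q_z(\bfv))^{r-1}e^{-\pi Q_z(\bfv)}$. So for $\re\rho>r-1$ the sum and the integral converge absolutely and uniformly on $X_k$. Put
\[
\ell_k(T,\bfy)=\log\frac{\det'\sigma_k(T)\cdot\det y_k}{\det'(\sigma_k(T)y_k)} .
\]
The current of \cite[Definitions 4.3.5 and 4.4.2]{GS} is given on $X_k$ by
\begin{equation}\label{eq:green}
\mathfrak g(T,\bfy,\varphi_f)=\CT_{\rho=0}\go(T,\bfy,\varphi_f;\rho)-\ell_k(T,\bfy)\,\delta_{Z(T,\varphi_f)}\wedge(-\Omega)^{r-n-1},
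\end{equation}
where the last term is omitted if $n=r$. The constant term is taken after pairing with a test form. Set
\[
c_k=-\big\langle\delta_{Z(T,\varphi_f)}\wedge(-\Omega)^{r-n-1}\big\rangle_k\quad\text{if }n<r,\qquad c_k=0\quad\text{if }n=r .
\]
Theorem \ref{thm:main} is then the identity
\begin{equation}\label{eq:goal}
\CT_{\rho=0}\sum_k\langle\go(T,\bfy,\varphi_f;\rho)\rangle_k+\sum_kc_k\,\ell_k(T,\bfy)=C'_T(\bfy,s_0)-\kappa(T,\Phi_f).
\end{equation}
The continuation of the first sum to $\rho=0$ will come out of the proof.

\subsection{Eisenstein series and the Siegel--Weil formula}\label{ss:eis}

\subsubsection{}
Let $G'_r(\bbA)$ be the adelic metaplectic (resp.\ unitary) group over $F$. The spaces $\bbV[k]$ all give the same degenerate principal series. For a section $\Phi$ of it put
\[
E(g,\Phi,s)=\sum_{\gamma\in P(F)\backslash G'_r(F)}\Phi(\gamma g,s),\qquad
E_T(g,\Phi,s)=\int E(\un(x)g,\Phi,s)\,\psi(-\tr Tx)\,dx,
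\]
where $x$ runs over adelic hermitian matrices modulo rational ones.

In Theorem \ref{thm:main}, $\Phi_f$ is the standard section with $\Phi_f(s_0)=\lambda(\varphi_f)$. In the proof we allow $\Phi_f$ to be any right translate of a standard section such that $\Phi_f(s_0)=\lambda(\varphi_f)$. The results quoted below hold for all $g\in G'_r(\bbA)$, so they apply to such translates. With $\Phi^l_\infty=\bigotimes_k\Phi^l$, $\det\bfy=\prod_k\det y_k$ and $q^T=\prod_ke^{2\pi i\tr\sigma_k(T)\tau_k}$, the series of the introduction is
\[
E(\bftau,\Phi_f,s)=(\det\bfy)^{-l/2}E(g_{\bftau},\Phi^l_\infty\otimes\Phi_f,s)=\sum_TC_T(\bfy,s)\,q^T.
\]

\subsubsection{}
We use the following standard facts.
\begin{enumerate}
\item[(A)] Eisenstein series continue meromorphically in $s$ as smooth functions of $g$. They satisfy $E(g,\Phi,s)=E(g,\mathcal M(s)\Phi,-s)$, where $\mathcal M(s)\Phi(g)=\int\Phi(\uw_r^{-1}\un(x)g,s)\,dx$ \cite[IV.1]{MW}. The finite parts of $\mathcal M(s)$ and of non-degenerate Whittaker integrals are also meromorphic.
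\item[(B)] \emph{The Siegel--Weil formula} \cite{KR1,Sw,Ic1,Ic2}; see also \cite{GQT}. Let $\phi\in\mathcal S(\bbV[k](\bbA)^r)$ be finite under the maximal compact subgroup of $G'_r(\bbA)$, and let $\Phi$ be the standard extension of $\lambda(\phi)$. Then $E(g,\Phi,s)$ is regular at $s_0$, and
\[
E_T(g,\Phi,s_0)=\kappa_0\int\sum_{T(\bfv)=T}\omega(g)\phi(h^{-1}\bfv)\,dh .
\]
Here $dh$ is the invariant probability measure on the adelic quotient of the isometry group of $\bbV[k]$.
\item[(C)] If $s_0=0$, the section $\Phi^l_\infty\otimes\Phi_f$ is incoherent, and $E(\bftau,\Phi_f,s)$ is regular and vanishes at $s=0$ \cite[Theorem 4.10]{KR2}, \cite[Proposition 6.2]{GQT}.
\end{enumerate}

If $\phi$ is invariant under $K$ and under the stabilizer of $z_0$, the integral in (B) may be taken over $X_k$ against $\Omega^p/\Vol$. In the unitary case this is immediate. In the orthogonal case $\mathrm{GSpin}\to\SO$ is onto on rational and adelic points, so we need only replace $\mathrm O$ by $\SO$. If $T(\bfv)=T$, then $\bfv^\perp$ is non-degenerate and non-zero, since $r<m$. Hence some reflection fixes $\bfv$. By Witt's theorem, the average over $\SO$ unfolds to the integral over the single orbit $\SO(\bbA)\bfv$. This orbit and its measure are preserved by applying the reflection at any set of places. The average over $\SO$ is therefore $\mathrm O(\bbA)$-invariant, and so equals the average over $\mathrm O$.

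\subsection{The differential equation}\label{ss:de}

\begin{proposition}\label{prop:de}
For every $T$, the function $C_T(\bfy,s)$ is regular at $s_0$, and $C_T(\bfy,s_0)$ is independent of $\bfy$. With $L_{a_k,j}$ acting on the $k$-th variable,
\[
L_{a_k,j}\,C'_T(\bfy,s_0)=-\langle\nu_j(T,a_k)\rangle_k .
\]
\end{proposition}

\begin{proof}
If $s_0=0$, regularity is part of (C). If $s_0>0$, it follows from (B), because $\Phi^l(s_0)=\pm\lambda(\tilde\varphi)$ at $\sigma_1$ and $\Phi^l(s_0)=\lambda(\varphi_+)$ at the other archimedean places.

Let $\phi$ be the Schwartz function on $\bbV[k](\bbA)^r$ with components $\tilde\nu_j$ at $\sigma_k$, $\varphi_+$ at the other archimedean places, and $\varphi_f$. Let $\Psi$ be the section with the corresponding components $\Psi_j$, $\Phi^l$ and $\Phi_f$. Apply \eqref{eq:lowering} to each term of the Eisenstein series for $\re s\gg0$, and take the $T$-th coefficient. Since $q^T$ is holomorphic, we get
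\[
L_{a_k,j}\,C_T(\bfy,s)=(-1)^{r-1}\,\frac\iota2\,(s-s_0)\cdot\Big[(\det\bfy)^{-l/2}q^{-T}E_T(g_{\bftau},\Psi,s)\Big].
\]
This persists for all $s$ by (A). By (B), \eqref{eq:weil} and the definition of $\tilde\nu_j$, the bracket is regular at $s_0$ with value
\[
\frac{\kappa_0}{\Vol}\int_{X_k}\nu_j(T,a_k)\wedge\Omega^{p+1-r}.
\]
Now compare the Taylor coefficients of order $0$ and $1$ at $s_0$.
\end{proof}

We say that $T$ is in \emph{block form} if $T=\diag(0_{r-n},S)$ with $S$ non-degenerate, allowing $n=0$ and $n=r$. Let $\bfy''$ then be the lower right $n\times n$ block of $\bfy$, so that $\ell_k(T,\bfy)=\log(\det y_k/\det y''_k)$.

\begin{corollary}\label{cor:log}
If $T$ is in block form, then
\[
C'_T(\bfy,s_0)=C'_T(\diag(1_{r-n},\bfy''),s_0)+\sum_kc_k\,\ell_k(T,\bfy).
\]
\end{corollary}

\begin{proof}
We may assume $n<r$. Let $\mathcal G\subset\GL_r(\bbK)$ be the group of matrices $\left(\begin{smallmatrix}*&*\\0&1_n\end{smallmatrix}\right)$ of positive determinant. If $T(\bfv)=T$, then $v_1=\dots=v_{r-n}=0$ because $\bbV[k]$ is anisotropic. Hence $\nu_j(T,ga)=\nu_j(T,a)$ for $g\in\mathcal G$.

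For $g\in\mathcal G^d$, Proposition \ref{prop:de} now shows that all the derivatives in $\bfy$ of
\[
\chi(g)=C'_T(g\bfy g^*,s_0)-C'_T(\bfy,s_0)
\]
vanish. So $\chi$ is independent of $\bfy$, and is a continuous homomorphism $\mathcal G^d\to\bbC$. The commutator subgroup of $\mathcal G$ is the kernel of $\det$. Thus $\chi(g)=\sum_k\chi_k\log\det(g_kg_k^*)$ for some constants $\chi_k$.

Differentiating along $g_k=\diag(t^{1/2},1,\dots,1)$ at $t=1$ and $\bfy=1$ gives $\chi_k=-\langle\nu_1(T,1)\rangle_k$. By \eqref{eq:forms},
\[
\nuo_1(0,\dots,0,\bfv'')=(-\Omega)^{r-n-1}\wedge\phio(\bfv'')\qquad(\bfv''\in V^n).
\]
Since $Z(T,\varphi_f)=Z(S,\varphi_f(0,\cdot))$, the duality \eqref{eq:KM} gives $\chi_k=c_k$. Finally, completing the square writes any $\bfy$ as $g\diag(1,\bfy'')g^*$ with $g\in\mathcal G^d$, and then $\log\det(g_kg_k^*)=\ell_k(T,\bfy)$.
\end{proof}

\section{Fourier coefficients and local archimedean heights}

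It remains to find the limit of $C'_T(\diag(1,t\bfy''),s_0)$ as $t\to\infty$. We define the constant in \S\ref{ss:kappa}, show in \S\ref{ss:cells} that it is this limit, and prove Theorem \ref{thm:main} in \S\ref{ss:proof}.

\subsection{The constant $\kappa(T,\Phi_f)$}\label{ss:kappa}

Let $T=\diag(0_{r-n},S)$ be in block form. For totally positive $\bfy''$, or $\bfy''=\infty$, put
\begin{gather*}
B_S(\bfy'',\Phi_f,s)=W_{S,f}(\Phi_f,s)\prod_k\calW_{\sigma_k(S)}(y''_k,b),\\
W_{S,f}(\Phi_f,s)=\int\Phi_f(\uw_n^{-1}\un(x),s)\,\psi(-\tr Sx)\,dx,
\end{gather*}
where $x$ runs over the finite adelic points of $\Her_n$. For $n=0$ this means $B_S=\Phi_f(1,s)$. Thus $B_S$ is a non-degenerate Fourier coefficient in genus $n$.

By the Iwasawa decomposition, a section of scalar weight is determined by its value at $1$. Hence at a real place $\mathcal M(s)\Phi^l(s)=\mathtt d(s)\Phi^l(-s)$ for a scalar $\mathtt d(s)$. Define
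\[
\Phi_f^\vee(-s)=\mathtt d(s)^d\,\mathcal M_f(s)\Phi_f(s),\qquad\text{so that}\qquad E(\bftau,\Phi_f,s)=E(\bftau,\Phi_f^\vee,-s).
\]
Let $\varepsilon=1$ if $s_0=0$ and $n<r$, and $\varepsilon=0$ otherwise. Put
\[
A_T(\bfy'',s)=B_S(\bfy'',\Phi_f,s)+\varepsilon\,B_S(\bfy'',\Phi_f^\vee,-s).
\]

\begin{definition}\label{def:kappa}
If $T$ is in block form, set
\[
\kappa(T,\Phi_f)=A'_T(\infty,s_0),\qquad\text{and for }n<r,\qquad\beta(T,\Phi_f)=\kappa_0\,B_S(\infty,\Phi_f,s_0).
\]
For any other $T$, write $T=\gamma^*T_1\gamma$ with $\gamma\in\SL_r(\bfk)$ and $T_1=\diag(0,S)$ in block form. Let $\Phi_{1,f}$ be the right translate of $\Phi_f$ by $\um(\gamma)$, and set
\begin{equation}\label{eq:kappageneral}
\kappa(T,\Phi_f)=\kappa(T_1,\Phi_{1,f})+\frac\iota2\,\beta(T_1,\Phi_{1,f})\log N_{F/\bbQ}\Big(\frac{\det S}{\det'T}\Big).
\end{equation}
\end{definition}

Proposition \ref{prop:limit} shows that the functions evaluated here are regular at $s_0$. We prove Theorem \ref{thm:main} for every choice of $\gamma$, so \eqref{eq:kappageneral} is independent of that choice.

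By \eqref{eq:Winfty}, the constant vanishes unless $T$ is totally positive semidefinite. If $T$ is totally positive definite, put $c(T)=\prod_k\calW_{\sigma_k(T)}(\infty,0)$. Then
\begin{multline*}
\kappa(T,\Phi_f)=c(T)\,W'_{T,f}(\Phi_f,s_0)\\
+\frac\iota2\Big(dr\log\pi-d\,\frac{\Gamma_r'(l)}{\Gamma_r(l)}+\log N_{F/\bbQ}\det T\Big)\,c(T)\,W_{T,f}(\Phi_f,s_0).
\end{multline*}

\begin{remark}\label{rem:compare}
We compare Definition \ref{def:kappa} with \cite[Definition 5.2.11]{GS}, using the genus $n$ sections $\Phi'_f$ and $\Phi''_f$ defined there. By \eqref{eq:Winfty}, the value and derivative of $B_S(\infty,\Phi_f,s)$ at $s_0$ are the explicit quantities called $\beta(S,\Phi'_f)$ and $\kappa(S,\Phi'_f)$ in \cite{GS}. This settles the case $\varepsilon=0$. If $\varepsilon=1$, the second summand of $A_T(\infty,s)$ is
\[
\mathtt d(s)^d\big(\beta(S,\Phi''_f)-s\,\kappa(S,\Phi''_f)+O(s^2)\big).
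\]
Since $A_T(\infty,0)=0$ by Proposition \ref{prop:limit}, we recover their expression
\[
\kappa(T,\Phi_f)=\kappa(S,\Phi'_f)-d\,\frac{\mathtt d'(0)}{\mathtt d(0)}\,\beta(S,\Phi'_f)-\mathtt d(0)^d\,\kappa(S,\Phi''_f).
\]
For $n=0$ this is the constant of \cite[Proposition 5.2.13]{GS}, in whose proof $W_{0,f}(e,\Phi_f,-s)$ denotes $(\mathcal M_f(s)\Phi_f(s))(1)$.

Two details deserve mention. The function $\mathtt d$ is characterized in \cite{GS} by the same relation as here. For $s_0=0$, \eqref{eq:bigcell}, \eqref{eq:gamma} and Parseval's formula give
\[
\mathtt d(s)=(-2\pi i)^{rl}\,2^{-\iota r(r-1)/4-\iota rs}\,\frac{\Gamma_r(\iota s)}{\Gamma_r(l+\iota s/2)\,\Gamma_r(\iota s/2)},
\]
whereas the closed formula printed in the arXiv version has $2\pi i$ for $-2\pi i$ and $2^{-\iota s}$ for $2^{-\iota rs}$. Also, that version chooses $\gamma$ with $\det S=\det'T$, so that the last term of \eqref{eq:kappageneral} vanishes. Such a choice need not exist. For the symmetric matrix $T=\left(\begin{smallmatrix}1&1\\1&1\end{smallmatrix}\right)$ over $\bbQ$, the number $S$ is always a square, while $\det'T=2$. Formula \eqref{eq:kappageneral} covers these matrices as well.
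\end{remark}

\subsection{Reduction to non-degenerate coefficients}\label{ss:cells}

In this subsection $T=\diag(0_{r-n},S)$ is in block form. For $u\in\bbR_{>0}^d$ write $|u|=u_1\cdots u_d$.

\begin{lemma}\label{lem:cells}
There are meromorphic functions $C^j(\bfy'',s)$, independent of $u$, such that
\begin{equation}\label{eq:cells}
C_T(\diag(u1_{r-n},\bfy''),s)=\sum_{j=n}^r|u|^{e_j(s)}\,C^j(\bfy'',s),
\end{equation}
where $e_j(s)=(r+n-2j)\,b-\frac\iota2(j-n)(p+1-j)$. Moreover,
\[
C^n(\bfy'',s)=B_S(\bfy'',\Phi_f,s),\qquad C^r(\bfy'',s)=B_S(\bfy'',\Phi_f^\vee,-s).
\]
\end{lemma}

\begin{proof}
Let $\Phi=\Phi^l_\infty\otimes\Phi_f$ and $\re s\gg0$. By the Bruhat decomposition, $P(F)\backslash G'_r(F)$ is represented by the elements $\uw_j^{-1}\un(x)\um(a)$. Here $0\le j\le r$, $x\in\Her_j(\bfk)$, and we choose one $a\in\GL_r(\bfk)$ for each $j$-dimensional subspace of $\bfk^r$, with its last $j$ rows spanning that subspace.

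The function $g\mapsto\Phi(\uw_j^{-1}g,s)$ is left invariant under $\un(x')$ whenever the lower right $j\times j$ block of $x'$ vanishes. So the terms belonging to $(j,a)$ contribute to $E_T$ only if $(a^*)^{-1}Ta^{-1}$ lies in $\Her_j$. This says that the subspace contains the rows of $T$. In that case $j\ge n$, and we may take $a=\diag(a',1_n)$, which fixes $T$. Unfolding the sum over $x$ gives
\begin{equation}\label{eq:unfold}
E_T(g,\Phi,s)=\sum_{j=n}^r\ \sum_{a=\diag(a',1_n)}\ \int_{\Her_j(\bbA)}\Phi(\uw_j^{-1}\un(x)\um(a)g,s)\,\psi(-\tr Tx)\,dx .
\end{equation}

Take $g=\um(\diag(u^{1/2}1_{r-n},1_n))\,g_{i\bfy''}$ and move its first factor to the left. That factor commutes with $\um(a)$. Passing it across $\un(x)$ rescales $x$, preserving $\tr Tx$, with Jacobian $|u|^{(j-n)\mu_j}$. Passing it across $\uw_j^{-1}$ inverts $j-n$ of its $r-n$ entries $u^{1/2}$. It then comes out of $\Phi$ as the factor $|u|^{(r+n-2j)(l/2+b)}$. The normalization $(\det\bfy)^{-l/2}$ supplies $|u|^{-(r-n)l/2}$, and $q^T$ does not involve $u$. The total exponent is
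\[
(r+n-2j)\,b-(j-n)(l-\mu_j)=e_j(s).
\]
This proves \eqref{eq:cells} for $\re s\gg0$. For $j=n$ there is only the term $a=1$ in \eqref{eq:unfold}, and it gives $B_S(\bfy'',\Phi_f,s)$.

The affine functions $e_j(s)$ have distinct slopes. Taking $|u|=1,2,4,\dots,2^{r-n}$ in \eqref{eq:cells} gives a Vandermonde system for the $C^j$, whose determinant is a non-zero entire function. So the $C^j$ are meromorphic and uniquely determined.

All of this applies also to $\Phi_f^\vee$, which is a finite combination of standard sections with meromorphic coefficients. Since $e_j(-s)=e_{r+n-j}(s)$, the functional equation and uniqueness show that $C^r$ for $(\Phi_f,s)$ equals $C^n$ for $(\Phi_f^\vee,-s)$.
\end{proof}

\begin{proposition}\label{prop:limit}
The function $A_T(\infty,s)$ is regular at $s_0$, and vanishes there if $s_0=0$. For fixed $\bfy''$ and $t\ge1$,
\[
C'_T(\diag(1_{r-n},t\bfy''),s_0)=\kappa(T,\Phi_f)+O(t^{-1}).
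\]
If $n<r$, then $B_S(\infty,\Phi_f,s)$ is regular at $s_0$, and $c_k=\frac\iota2\beta(T,\Phi_f)$ for every $k$.
\end{proposition}

\begin{proof}
Expand \eqref{eq:cells} in Laurent series at $s_0$. By Proposition \ref{prop:de} and Corollary \ref{cor:log}, the coefficients of order at most $1$ on the left are polynomials in the $\log u_k$. Each coefficient of the $j$-th term on the right is $|u|^{e_j(s_0)}$ times a polynomial in $\log|u|$. Distinct powers of $|u|$ are linearly independent over the polynomials in the $\log u_k$. Hence the terms with $e_j(s_0)\ne0$ add up to $O(b^2)$.

Now $e_j(s_0)=0$ only for $j=n$ and $j=p+1$, and the latter requires $j=r$ and $s_0=0$. Therefore
\begin{equation}\label{eq:twoterms}
C_T(\diag(u1_{r-n},\bfy''),s)=|u|^{(r-n)b}\,C^n(\bfy'',s)+\varepsilon\,|u|^{-(r-n)b}\,C^r(\bfy'',s)+O(b^2).
\end{equation}
Setting $u=1$ shows that $A_T(\bfy'',s)$ is regular at $s_0$, with the same value and derivative there as $C_T(\diag(1,\bfy''),s)$.

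Choose a small circle about $s_0$ such that the finite Whittaker integrals in $A_T$ have no pole on or inside it, except possibly at $s_0$. By Proposition \ref{prop:whittaker},
\[
A_T(t\bfy'',s)=A_T(\infty,s)+O(t^{-1})
\]
uniformly on the circle, and likewise for each summand of $A_T$. By Cauchy's formula the same estimate holds for each Laurent coefficient at $s_0$. Together with (C), this proves all but the last sentence of the proposition.

Let $n<r$. If $\varepsilon=0$, then $C^n=A_T$ is regular at $s_0$. If $\varepsilon=1$, then \eqref{eq:twoterms} is $O(b)$ for all $u$, by (C). Thus $C^n+C^r=O(b)$, and then $(|u|^{(r-n)b}-|u|^{-(r-n)b})\,C^n=O(b)$. So $C^n$ is again regular, and $C^r=-C^n$ at $s=0$. In both cases, differentiate \eqref{eq:twoterms} at $s_0$ and compare the coefficient of $\log u_k$ with Corollary \ref{cor:log}. This gives
\[
c_k=\frac\iota2\,\kappa_0\,C^n(\bfy'',s_0).
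\]
Replace $\bfy''$ by $t\bfy''$ and let $t\to\infty$.
\end{proof}

\subsection{Archimedean heights}\label{ss:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We must prove \eqref{eq:goal}. Suppose first that $T$ is in block form, and put $f(t)=C'_T(t\bfy,s_0)$. Since $\sum_jae_{jj}a^*=aa^*$, Proposition \ref{prop:de} gives
\[
t\,\frac{df}{dt}=-\sum_{k,j}\langle\nu_j(T,t^{1/2}a_k)\rangle_k .
\]
By Corollary \ref{cor:log} and Proposition \ref{prop:limit}, we have $f(t)=\alpha_0+\alpha_1\log t+f_1(t)$ with $f_1(t)=O(t^{-1})$, where
\[
\alpha_0=\kappa(T,\Phi_f)+\sum_kc_k\,\ell_k(T,\bfy),\qquad\alpha_1=(r-n)\sum_kc_k .
\]
For $\re\rho\gg0$, Fubini's theorem and integration by parts now give
\begin{align*}
\sum_k\langle\go(T,\bfy,\varphi_f;\rho)\rangle_k
&=-\int_1^\infty\frac{df}{dt}\,\frac{dt}{t^\rho}
=f(1)-\rho\int_1^\infty f(t)\,\frac{dt}{t^{\rho+1}}\\
&=f(1)-\alpha_0-\frac{\alpha_1}{\rho}-\rho\int_1^\infty f_1(t)\,\frac{dt}{t^{\rho+1}} .
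\end{align*}
The last integral is holomorphic for $\re\rho>-1$. So the left side continues to that half-plane, and its constant term at $\rho=0$ is $f(1)-\alpha_0$. This is \eqref{eq:goal}.

In general, write $T=\gamma^*T_1\gamma$ as in Definition \ref{def:kappa}. Put $\bfy_1=\gamma\bfy\gamma^*$ and $\varphi_{1,f}(\bfv)=\varphi_f(\bfv\gamma)$, so that $\Phi_{1,f}(s_0)=\lambda(\varphi_{1,f})$. Replace $(T,\bfy,\varphi_f,\Phi_f)$ by $(T_1,\bfy_1,\varphi_{1,f},\Phi_{1,f})$. The substitution $\bfv\mapsto\bfv\gamma$ shows that $\go$, the cycle and the $c_k$ are unchanged. The coefficient $C_T(\bfy,s)$ is unchanged because the Eisenstein series is left invariant under $\um(\gamma)$. Finally, $T\bfy$ is conjugate to $T_1\bfy_1$, so
\[
\ell_k(T,\bfy)=\ell_k(T_1,\bfy_1)-\log\sigma_k\Big(\frac{\det S}{\det'T}\Big).
\]
Since $c_k=\frac\iota2\beta(T_1,\Phi_{1,f})$, this difference accounts exactly for the last term of \eqref{eq:kappageneral}. Hence \eqref{eq:goal} for $T_1$ implies \eqref{eq:goal} for $T$.
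\end{proof}

\end{document}
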